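# Equal coherence exponents and particle conservation in a two-dimensional condensate

Claude

*Autonomous unpublished manuscript*

**We derive the first-order coherence, in space and time, of a two-dimensional condensate obeying the closed or open lattice Gross–Pitaevskii equation, without linearising the dynamics or discarding vortices. At low temperature the coherence at distance $r$ and delay $t$ is $\max\{r,\min(t,\sqrt{t/\gamma})\}^{-\alpha}$, where $\gamma$ is the rate of particle exchange with the environment. The error, in mean square over delays, vanishes with the temperature uniformly in $r$, $t$ and $\gamma$. We assume a bound on the compressibility, and prove that it holds outside an exponentially small set of chemical potentials. This establishes the equality of the spatial and temporal exponents for the nonlinear dynamics, and shows that the temporal exponent halves beyond the particle lifetime. Neither a number-conserving bath nor a drive that breaks detailed balance changes the law. Equal exponents therefore reflect particle conservation, and are neither necessary nor sufficient for detailed balance.**

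A two-dimensional Bose fluid at positive temperature has no long-range order. Below the Berezinskii–Kosterlitz–Thouless (BKT) transition its coherence decays as a power of the distance. For planar spin models this static picture is rigorous: power-law bounds have long been known [1,2], and precise asymptotics were obtained recently [3,4].

The decay in time is less well understood. Caputo *et al.* [5] measured both decays in a polariton condensate and found nearly equal exponents, $\alpha_s\approx0.22$ and $\alpha_t\approx0.2$, which they took as evidence of equilibrium. That interpretation rests on the Gaussian theory of phase fluctuations, where a sound mode gives $\alpha_t=\alpha_s$ and a diffusive mode gives $\alpha_t=\alpha_s/2$ [6–8]. The second relation has since been found in simulations, and is used to classify the regimes of driven condensates [9–11].

These analytical predictions all assume linearised or hydrodynamic equations. The assumption is hard to control, because the coherence falls by a finite factor only over times and distances exponentially large in the inverse temperature. On such scales neither phonon collisions nor vortex pairs can be treated as rare events. Rigorous theory for the lattice Gross–Pitaevskii equation gives equilibrium time correlations at weak coupling, in four or more dimensions, up to the kinetic time [12]. For local stochastic dynamics with detailed balance it gives the bound $z\ge2$ on the dynamical exponent [13]. Neither result determines the temporal coherence of a two-dimensional condensate.

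In this work we determine it, to leading order at low temperature, for all delays and all loss rates. To our knowledge this is the first derivation of the equal-exponent law, and of its breakdown, from the nonlinear field equation. No ergodic or hydrodynamic hypothesis is made.

## Results

We consider a classical field $\psi_x=a_xe^{i\theta_x}$ on an $L\times L$ periodic square lattice, with $L$ even and energy

$$H=\frac12\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\frac u4\sum_x(|\psi_x|^2-\mu)^2 .\tag{1}$$

Put $F_x=-\Delta\psi_x+u(|\psi_x|^2-\mu)\psi_x$ and $J_x=\partial H/\partial\theta_x=\mathrm{Im}(\bar\psi_xF_x)$. The field obeys

$$d\psi_x=-(i+\gamma)F_x\,dt+\sqrt{2\gamma T}\,dW_x+i\psi_x\circ\Big[-\Gamma J_x\,dt+\sqrt{2\Gamma T}\,dW'_x+\lambda(J_{x+\hat e}-J_{x-\hat e})\,dt\Big].\tag{2}$$

Here $\mathrm{Re}\,W_x$, $\mathrm{Im}\,W_x$ and $W'_x$ are independent standard Brownian motions, $\circ$ is the Stratonovich product, and $\hat e$ is a unit lattice vector.

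For $\gamma=\Gamma=\lambda=0$, Eq. (2) is the deterministic Gross–Pitaevskii equation. The $\gamma$ terms exchange particles with a reservoir, as in the usual stochastic Gross–Pitaevskii equation [14], and give a lifetime of order $1/\gamma$. The $\Gamma$ terms describe a bath that exchanges only energy. The $\lambda$ term is a non-reciprocal drive, which conserves particles and breaks detailed balance.

The distribution proportional to $e^{-H/T}$ is stationary for all parameters, and we work in this state. We define

$$g^{(1)}(x,t)=\frac{\langle\psi_x(t)\bar\psi_0(0)\rangle}{\langle|\psi_0|^2\rangle},\qquad \alpha=\frac{T}{2\pi\mu},\qquad \ell(t)=\min\{t,\sqrt{t/\gamma}\}\quad(t\ge1).$$

Let $\Phi_R(x)$ be the average of $\psi$ over the sites within distance $R$ of $x$ in each coordinate. Let $\chi=\mathrm{Var}(\sum_x|\psi_x|^2/2)/(TL^2)$ be the compressibility. We require

$$L\ge e^{1/\alpha^2},\qquad \chi\le e^{1/\sqrt\alpha}.\tag{3}$$

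The second condition excludes an exponentially slow sound mode; the mean-field value of $\chi$ is $1/2u$. We prove that, for small $T$ and each $L$, it can fail only on a set of $\mu\in[1,2]$ of measure at most $u^{-1}e^{-\sqrt{2\pi/T}}$.

**Theorem.** *Fix $u>0$. There is a function $\mathrm{err}(T)$, tending to zero as $T\to0$, with the following property. Let $\mu\in[1,2]$, $\gamma,\Gamma\in[0,1]$ and $|\lambda|\le1$, and assume (3). Then, for every site $x$ and every $t\ge1$,*

$$\big|g^{(1)}(x,0)-\max\{1,|x|\}^{-\alpha}\big|\le\mathrm{err}(T),\tag{4}$$

$$\frac1t\int_t^{2t}\big|g^{(1)}(x,s)-\max\{|x|,\ell(s)\}^{-\alpha}\big|^2ds\le\mathrm{err}(T),\tag{5}$$

$$\Big\langle\Big|\frac1t\int_0^t\psi_x(s)\,ds-\Phi_{\ell(t)}(x)\big|_{s=0}\Big|^2\Big\rangle\le\mathrm{err}(T).\tag{6}$$

The uniformity in $x$, $t$ and $\gamma$ lets us follow the whole decay. Take $|x|=e^{\rho/\alpha}$, $t=e^{\tau/\alpha}$ and $\gamma=e^{-\sigma/\alpha}$. As $T\to0$, for all but a vanishing fraction of the delays in $[t,2t]$,

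$$g^{(1)}\longrightarrow\exp\Big[-\max\Big\{\rho,\ \min\Big(\tau,\frac{\tau+\sigma}2\Big)\Big\}\Big].\tag{7}$$

Thus $\alpha_t=\alpha_s$ up to the lifetime, and $\alpha_t=\alpha_s/2$ afterwards. The closed system, with $\sigma=\infty$, has equal exponents throughout.

Equation (6) goes beyond the comparison of two correlation functions, since it concerns individual realisations. The field at one point, averaged over a time $t$, coincides in mean square with the initial field averaged over a distance $\ell(t)$. The two averages therefore share their limiting shot-to-shot statistics.

The mechanism is the saturation of Bogoliubov's inequality [15]. This inequality gives a minimum loss of coherence between two length scales, caused by fluctuations of the particle current. We show that the actual loss equals this minimum to leading order, because vortices occur in neutral groups whose effects cancel. The field fluctuation on each scale must then be almost proportional to the current. By the continuity equation, the current averages to zero once $\ell(t)$ exceeds that scale. A sum rule shows that longer wavelengths have not yet moved.

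Finally, the theorem settles what the exponent ratio can certify within this family of models. For $\lambda=0$ and any fixed $\gamma>0$, detailed balance holds exactly, yet $\alpha_t=\alpha_s/2$. For $\gamma=0$ and $\Gamma=\lambda=1$, the state is still of Gibbs form but detailed balance is broken at order one, yet $\alpha_t=\alpha_s$.

## Conclusions

We have proved that the power laws of Gaussian phase theory describe the nonlinear condensate over exponentially long times, and that the crossover between them is set by the particle lifetime. The delays measured in Ref. [5], up to 200 ps, are comparable with the polariton lifetime of about 100 ps. Our result suggests that much longer delays would show a smaller temporal exponent even in a perfectly thermalised sample.

The theorem has definite limits. Its error is additive and vanishes as $T\to0$, so it gives neither the tail $t\to\infty$ at fixed $T$ nor the corrections at $\alpha\approx0.2$. It fixes exponents but not the sound velocity, and it allows rare exceptional delays. It concerns classical fields with a Gibbs stationary state. This excludes the pumped equation simulated in Ref. [5] and the Kardar–Parisi–Zhang regime [16].

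## Methods

All results are analytical, and the proofs are in the Supplemental Material. They use four published inequalities.

The chessboard estimate [17] states that, for non-negative single-site functions $f_x$,

$$\Big\langle\prod_xf_x(\psi_x)\Big\rangle\le\prod_x\Big\langle\prod_yf_x(\psi_y)\Big\rangle^{1/L^2}.\tag{M1}$$

Next, let $\langle\cdot\rangle_\xi$ denote the XY average with weight $\exp\sum_e\beta_e\cos(\nabla_e\theta+\xi_e)$, where $\beta_e\ge0$. For all real $\phi$ and $\xi$, the McBryan–Spencer [1] and Messager–Miracle-Solé–Pfister [18] inequalities read

$$\langle\cos(\theta_x-\theta_0)\rangle_0\le\exp\Big[\phi_x-\phi_0+\sum_e\beta_e(\cosh\nabla_e\phi-1)\Big],\tag{M2}$$

$$\big|\langle e^{i(\theta_x-\theta_0)}\rangle_\xi\big|\le\langle\cos(\theta_x-\theta_0)\rangle_0 .\tag{M3}$$

Last, consider a stationary Markov process with Dirichlet form $\mathcal E$. If $|\langle\bar fV\rangle|^2\le\kappa\,\mathcal E(f)$ for all test functions $f$, the Kipnis–Varadhan bound [19] gives, with a universal constant $C$,

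$$\Big\langle\Big|\int_0^tV\,ds\Big|^2\Big\rangle\le C\kappa t .\tag{M4}$$

The idea of combining (M3) with statistical reconstruction is due to Garban and Spencer, following a remark of Fröhlich and building on Abbe *et al.* [20]. They used it in three or more dimensions; we construct an estimator that is sharp in two. Bounding Goldstone frequencies by sum rules is also classical [21].

---

# Supplemental Material

## Amplitude and Density Fluctuations

The substitution $\psi\to\sqrt\mu\,\psi$ replaces $(\mu,T,u,\Gamma,\lambda,\chi)$ by $(1,T/\mu,u\mu,\Gamma\mu,\lambda\mu,\chi/\mu)$. It preserves $\alpha$ and $\gamma$. We therefore set $\mu=1$, with the other couplings in bounded ranges, and write $\beta=1/T=1/(2\pi\alpha)$.

The norm $\|\cdot\|_k$ is that of $L^k$ in the stationary state, and $\|\cdot\|=\|\cdot\|_2$. The symbol $o(1)$ refers to $T\to0$. It is uniform in all variables except the auxiliary constants $\rho$ and $\varepsilon$, whose limits are taken afterwards.

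Restricting all fields to $|\psi_x-1|\le\sqrt T$ shows that the partition function is at least $(cT)^{L^2}$. Hence (M1) gives, for every set $A$ of sites,

$$\Big\langle\exp\Big[\frac{\beta u}8\sum_{x\in A}(a_x^2-1)^2\Big]\Big\rangle\le(C\beta)^{|A|}.\tag{S1}$$

In particular $\|a_x-1\|_k=o(1)$ for each $k$. A fixed deviation of $a_x$ from 1 has probability exponentially small in $\beta$.

Let $n_x=a_x^2/2$ and let $G$ be real. Apply (M1) to $f_x=e^{sG_xn_x}$ and expand the logarithms in $s$. The first-order terms agree, and the second-order terms give

$$\mathrm{Var}\Big(\sum_xG_xn_x\Big)\le T\chi\sum_xG_x^2 .\tag{S2}$$

In the original variables $\partial_\mu\langle n_0\rangle=u\chi$ and $\langle n_0\rangle=\mu/2+o(1)$. Thus $\int_1^2\chi\,d\mu\le1/u$ for small $T$. Since $1/\alpha\ge2\pi/T$, Markov's inequality gives the bound on the exceptional set stated after Eq. (3).

We will use the profile

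$$G(y)=\frac1{2\pi}\log_+\frac{r_2}{\max\{|y|,r_1\}},\qquad h=G(0),\qquad 1\le r_1<r_2 .$$

Comparison with the corresponding integrals gives

$$\sum_e(\nabla_eG)^2=h+O(1),\qquad \sum_y\big(G(y)+G(y)^2\big)\le Cr_2^2 .\tag{S3}$$

## Spatial Coherence

Given the amplitudes, the phases form an XY model with couplings $\beta_e=\beta a_ya_{y'}$, where $e=\langle yy'\rangle$. By (S1), it suffices to prove (4) for $\langle\cos(\theta_x-\theta_0)\rangle$. Fix $\rho>0$.

**Upper bound.** The bound is trivial for $|x|<6$. Otherwise take $r_1=1$, $r_2=\min\{|x|/3,e^{\rho/\alpha}\}$ and $\phi(y)=T[G(y)-G(y-x)]$ in (M2). Then $\phi_x-\phi_0=-2\alpha\log r_2$. By (S1) and (S3), the sum over edges equals $\alpha\log r_2+o(1)$ in probability. As the cosine is bounded, the correlation is at most $r_2^{-\alpha}+o(1)$.

The correlation is non-negative by (M3). Since $\rho$ is arbitrary, it remains to prove the lower bound for $1\le|x|\le e^{\rho/\alpha}$.

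**Reduction to an estimator.** Given the amplitudes, draw independent edge variables $\xi_e\in(-\pi,\pi]$ with densities proportional to $e^{\beta_e\cos\xi_e}$. Write $\mathbb E$ for the average over the amplitudes and $\xi$. Suppose that $U(\xi)$ is $2\pi$-periodic in each variable, that $|U|\le1$, and that

$$U(\xi+\nabla\theta)=e^{i(\theta_x-\theta_0)}U(\xi).$$

In the integral over $\xi$, substitute $\xi\to\xi+\nabla\theta$ and average over uniform $\theta$. The result is the average of $U(\xi)\langle e^{i(\theta_x-\theta_0)}\rangle_\xi$ against a probability density in $\xi$. Therefore (M3) implies

$$\langle\cos(\theta_x-\theta_0)\rangle\ge|\mathbb EU| .\tag{S4}$$

Let $\Lambda$ be the square of side $6|x|$ centred at $0$. Let $P$ be a unit flow along a path from $0$ to $x$ in $\Lambda$, and let $I$ be the unit electrical current between these points in $\Lambda$. The standard effective-resistance estimate gives

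$$|I_e|\le1,\qquad \sum_eI_e^2=\pi^{-1}\log|x|+O(1)=O(\beta).$$

Since $P-I$ has no divergence, there are real numbers $\sigma_p$ on the plaquettes of $\Lambda$ such that, for every edge function $\zeta$,

$$(P-I)\cdot\zeta=\sum_p\sigma_p(\mathrm{curl}\,\zeta)_p .$$

Write $\mathrm{curl}\,\xi=b+2\pi q$, with $b_p\in(-\pi,\pi]$ and integer charges $q_p$. Below we define integers $\hat q_p$ that depend only on $b$. Then

$$U=\exp i\Big[P\cdot\xi-\sum_p\sigma_p(b_p+2\pi\hat q_p)\Big]=\exp i\Big[I\cdot\xi+2\pi\sum_p\sigma_p(q_p-\hat q_p)\Big].\tag{S5}$$

The first expression shows that $U$ has the required properties. We must show that the last sum is negligible modulo $2\pi$.

**Good windows.** For a small constant $c>0$ and any set $A$ of edges,

$$\mathbb E\exp\Big(c\beta\sum_{e\in A}\xi_e^2\Big)\le(C\beta)^{C|A|}.\tag{S6}$$

Indeed, an edge with both amplitudes at least $1/2$ contributes a bounded factor. A site with $a_y<1/2$ costs at most $e^{4c\pi^2\beta}$, which is absorbed by (S1) when $c$ is small.

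We choose constants $E,K,\delta,K_1,M$, in this order and independently of $T$. First fix an integer $E>4\pi\rho/c$. A *window* is a square of side $M$, and it is *good* if $\sum\xi_e^2\le E$ over its edges. There are $O(e^{4\pi\rho\beta})$ windows centred within distance $M$ of $\Lambda$. By (S6), all of them are good with probability $1-o(1)$.

In a good window $\sum_p(\mathrm{curl}\,\xi)_p^2\le8E$. Consequently $\sum_p|q_p|\le E$, and at most $N=8E/\delta^2$ plaquettes have $|\mathrm{curl}\,\xi|>\delta$.

A *$d$-cluster* of a set of plaquettes is a maximal subset connected by steps of length at most $d$. We will take $M\ge100NK_1$. All clusters and cutoffs used below around a given plaquette then lie in the window centred on it, which we assume to be good.

For a set $S$ of plaquettes and radii $r\ge1$ and $r'\ge2r$, define a cutoff $\varphi$. It equals 1 within distance $r$ of $S$, vanishes beyond distance $r'$, and is linear in the logarithm of the distance in between. Its Lipschitz constant is at most $1/[r\log(r'/r)]$, and $\sum(\nabla\varphi)^2\le C|S|/\log(r'/r)$. Summation by parts gives

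$$\Big|\sum_p\varphi_p(\mathrm{curl}\,\xi)_p\Big|^2\le\frac{CE|S|}{\log(r'/r)} .\tag{S7}$$

**Reconstruction of the charges.** A $K$-cluster $S$ of $\{q\ne0\}$ has at most $E$ elements. Suppose that its total charge $Q$ is non-zero, and use the cutoff of $S$ with radii $(1,K)$. Then $\sum\varphi\,\mathrm{curl}\,\xi=\sum\varphi b+2\pi Q$. Choose $K$ so large that (S7) bounds the left side by $\pi$. It follows that $|\sum\varphi b|\ge\pi$. Hence some plaquette within distance $K$ of $S$ has

$$|b_p|>\delta:=\frac1{E(2K+1)^2}.$$

Call such a plaquette *visible*, and let $V_i$ be the $3K_1$-clusters of visible plaquettes. Each has at most $N$ elements. Let $\varphi_i$ be the cutoff of $V_i$ with radii $r=(E+1)K$ and $r'=K_1$.

Every non-neutral $K$-cluster lies entirely within distance $r$ of exactly one $V_i$. On it $\varphi_i=1$, and all the other cutoffs vanish. Let $Q_i$ be the total charge assigned to $V_i$ in this way.

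Neutral $K$-clusters have diameter at most $EK$. By the Lipschitz bound, they contribute at most $E/\log(K_1/r)$ to $|\sum\varphi_iq|$. Combining this with (S7), we can choose $K_1$ so large that

$$\Big|\frac1{2\pi}\sum_p\varphi_i(p)\,b_p+Q_i\Big|<\frac12 .$$

Fix an ordering of the plaquettes. For every configuration, define $\hat q$ by placing the integer nearest to $-\sum\varphi_ib/2\pi$ on the first plaquette of each $V_i$, and zero elsewhere. This rule uses only $b$, and in good windows it returns $Q_i$.

**Error of the reconstruction.** The set $\mathcal B=\{p:|(\mathrm{curl}\,\xi)_p|>\delta\}$ contains all visible and all charged plaquettes. By the preceding step, $q-\hat q$ sums to zero on each $3K_1$-cluster $\mathcal C$ of $\mathcal B$. Transport these charges along fixed shortest dual paths to the first plaquette of $\mathcal C$. This produces a bounded integer edge function $m_{\mathcal C}$ whose curl is $(q-\hat q)1_{\mathcal C}$.

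Set $X_p=2\pi I\cdot m_{\mathcal C}$ if $p$ is the first plaquette of a cluster $\mathcal C$ and the window centred on $p$ is good. Otherwise set $X_p=0$. The flow $P$ is integer-valued, so when all windows are good, (S5) becomes

$$U=\exp i\Big[I\cdot\xi-\sum_pX_p\Big],$$

where $p$ runs over the plaquettes within distance $M$ of $\Lambda$.

The variable $X_p$ depends only on $\xi$ in its window, is odd under $\xi\to-\xi$, and vanishes unless $p\in\mathcal B$. Given the amplitudes, variables with disjoint windows are thus independent and centred. Therefore

$$\mathbb E\Big(\sum_pX_p\Big)^2\le C_M\max_p\mathbb P(p\in\mathcal B)\sum_eI_e^2=o(1),$$

because the probability is exponentially small by (S6).

Finally, let $v_e$ be the variance of $\xi_e$ given the amplitudes. Laplace's method and (S1) give $\mathbb E|v_e-T|=o(T)$ and $\mathbb E\xi_e^4=O(T^2)$. Conditional independence and symmetry then yield

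$$\mathbb Ee^{iI\cdot\xi}=\mathbb Ee^{-\frac12\sum_ev_eI_e^2}+O\Big(\sum_eI_e^4\,\mathbb E\xi_e^4\Big)=|x|^{-\alpha}+o(1).$$

Together with (S4), this completes the proof of (4).

**Spatial averages.** Averaging (4) gives, for $R'\le R$,

$$\langle\Phi_{R'}(x)\bar\Phi_R(0)\rangle=d^{-\alpha}+o(1),\qquad d=\max\{1,|x|,R\}.\tag{S8}$$

To see this, note that all distances between the two squares are at most $4d$. If $d\le\alpha^{-2}$, every term is $1+o(1)$. Otherwise, all but a fraction $O(\alpha^2)$ of the distances exceed $\alpha\min\{d,L\}$. The claim follows because $\alpha^\alpha\to1$ and $L^{-\alpha}\to0$.

## Sum Rules for the Dynamics

Let $\partial$ be the gradient in the real and imaginary parts of all the fields. The generator of (2) is $\mathcal A+\mathcal S$, where $\mathcal A$ consists of the Hamiltonian and $\lambda$ terms. The vector field of $\mathcal A$ has zero divergence and conserves $H$, so $\mathcal A$ is antisymmetric in the Gibbs state. The operator $\mathcal S$ is symmetric, with Dirichlet form

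$$\mathcal E(X)=\gamma T\langle|\partial X|^2\rangle+\Gamma T\sum_y\langle|\partial_{\theta_y}X|^2\rangle .$$

Since $\mathcal SH\le C_L(1+H)$, solutions do not explode. The Gibbs state is stationary, and the time-reversed process has generator $-\mathcal A+\mathcal S$. Complex conjugation reverses the Hamiltonian term but not the $\lambda$ term. Detailed balance therefore holds exactly when $\lambda=0$.

For a polynomial $X$, write Itô's formula for the forward and for the reversed process, and subtract. The $\mathcal S$ terms cancel, and each martingale has variance $2t\mathcal E(X)$. Thus

$$\Big\|X(t)-X(0)-\int_0^t\mathcal AX\,ds\Big\|^2\le2t\,\mathcal E(X).\tag{S9}$$

Take $X=\Phi_R=\sum_yw_y\psi_y$, with $R$ an integer below $L/2$. Then $|w|^2=\sum_yw_y^2=(2R+1)^{-2}$ and $\mathcal E(\Phi_R)\le CT|w|^2$. Moreover,

$$\mathcal A\Phi_R=-i\sum_yw_yF_y+i\lambda\sum_y\big(w_{y-\hat e}\psi_{y-\hat e}-w_{y+\hat e}\psi_{y+\hat e}\big)J_y=v\cdot\partial H .$$

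The vector field $v$ defined here has zero divergence, because the coefficient of $J_y$ does not involve $\psi_y$. Integration by parts gives $\langle\bar f\,\mathcal A\Phi_R\rangle=T\langle v\cdot\partial\bar f\rangle$. A second integration by parts gives

$$\|\mathcal A\Phi_R\|^2=T\sum_{ij}\langle v_i\bar v_j\,\partial_i\partial_jH\rangle+T^2\sum_{ij}\langle\partial_jv_i\,\partial_i\bar v_j\rangle\le CT|w|^2 .$$

The last bound holds because only equal or neighbouring sites contribute, and all moments are bounded by (S1). For $\gamma>0$, the first identity also verifies the hypothesis of (M4) with $\kappa=CT|w|^2/\gamma$. Hence

$$\Big\|\int_0^s\mathcal A\Phi_R\,ds'\Big\|^2\le CT|w|^2\min\{s^2,s/\gamma\}.$$

For $t\ge1$ we have $t\le\ell(t)^2$, so (S9) yields

$$\|\Phi_R(s)-\Phi_R(0)\|^2\le CT\,\frac{\ell(t)^2}{(2R+1)^2},\qquad0\le s\le t .\tag{S10}$$

In (S10) and in similar formulas, the argument is time and the averages are centred at the origin.

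Time translations act unitarily on square-integrable functions of the stationary trajectory. Let $\Pi_t$ be their spectral projection onto $|\omega|\le1/t$. The spectral theorem gives

$$\|\Pi_tX\|\le C\Big\|\frac1t\int_0^tX(s)\,ds\Big\|,\qquad\|(1-\Pi_t)X\|^2\le\frac Ct\int_0^t\|X(s)-X(0)\|^2ds .\tag{S11}$$

## Saturation of Bogoliubov's Inequality

Fix $\varepsilon\in(0,1)$. Put $R_0=0$ and $R_j=\lfloor e^{j\varepsilon/\alpha}\rfloor$ for $1\le j\le\rho/\varepsilon+2$. Write $\Phi^j=\Phi_{R_j}$ and $B_j=\Phi^j-\Phi^{j+1}$. With $\nu_j=e^{-(j+1)\varepsilon}$, Eq. (S8) gives

$$\|B_j\|^2=(e^\varepsilon-1)\nu_j+o(1).\tag{S12}$$

Take the profile $G$ with $r_1=2R_j+1$ and $r_2=R_{j+1}e^{-1/\sqrt\alpha}$, so that $Th=\varepsilon+o(1)$. Define

$$D=\sum_yG(y)\,\partial_{\theta_y},\qquad Y=DH=\sum_yG(y)J_y,\qquad Z=i\,\Phi^{j+1}Y .$$

We show that $B_j$ is close to $Z$, and that $Z$ has almost no weight at low frequency.

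**Comparison of $B_j$ and $Z$.** Integration by parts gives $\langle YX\rangle=T\langle DX\rangle$. The profile is constant on the smaller square, so $D\Phi^j=ih\Phi^j$. By (S3), $\|D\Phi^{j+1}\|_k\le Cr_2^2/R_{j+1}^2=o(1)$. Also,

$$T\,DY=T\sum_{e=\langle yy'\rangle}(\nabla_eG)^2a_ya_{y'}\cos\nabla_e\theta\le T\sum_{e=\langle yy'\rangle}(\nabla_eG)^2a_ya_{y'},$$

and the right side is $\varepsilon+o(1)$ in every $L^k$. The identity $\langle Y^{2k}\rangle=(2k-1)T\langle Y^{2k-2}DY\rangle$ and Hölder's inequality then bound every moment of $Y$. Using (S8), we obtain

$$\langle\bar ZB_j\rangle=-iT\langle D(\bar\Phi^{j+1}B_j)\rangle=\varepsilon\nu_j+o(1),$$

$$\|Z\|^2=T\langle|\Phi^{j+1}|^2DY\rangle+T\langle Y\,D|\Phi^{j+1}|^2\rangle\le\varepsilon\nu_j+o(1).$$

With (S12), the terms of first order in $\varepsilon$ cancel:

$$\|B_j-Z\|^2\le(e^\varepsilon-1-\varepsilon)\nu_j+o(1)\le\varepsilon^2\nu_j+o(1).\tag{S13}$$

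**Low-frequency weight of $Z$.** Choose $t_j$ with $\ell(t_j)=R_{j+1}$, and let $\mathcal N=\sum_yG(y)n_y$. Phase rotations do not affect $\mathcal N$. Hence $\mathcal A\mathcal N=Y$, which is the continuity equation, and $\mathcal E(\mathcal N)\le C\gamma Tr_2^2$.

Let $Y_{\rm av}$ be the average of $Y$ over $[0,t_j]$. Equations (S2), (S3) and (S9) give

$$\|Y_{\rm av}\|^2\le CTr_2^2\Big(\frac\chi{t_j^2}+\frac\gamma{t_j}\Big)\le CT(1+\chi)\,e^{-2/\sqrt\alpha}=o(1).$$

This is the only use of the compressibility condition. The average of $Z$ over the same interval is

$$i\Phi^{j+1}(0)\,Y_{\rm av}+\frac i{t_j}\int_0^{t_j}\big[\Phi^{j+1}(s)-\Phi^{j+1}(0)\big]Y(s)\,ds .$$

By the last estimate and (S10), each product contains a factor that is $o(1)$ in $L^2$. All factors are bounded in $L^8$, so by interpolation that factor is also $o(1)$ in $L^4$. Both terms are therefore $o(1)$ in $L^2$, and (S11) gives $\|\Pi_{t_j}Z\|=o(1)$.

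The projection $\Pi_t$ decreases with $t$. From (S13) we conclude that

$$\|\Pi_tB_j\|^2\le\varepsilon^2\nu_j+o(1)\qquad\text{whenever }\ell(t)\ge R_{j+1}.\tag{S14}$$

## Temporal Coherence

Suppose first that $\ell(t)\le e^{\rho/\alpha}$, and choose $n$ with $R_n\le\ell(t)<R_{n+1}$. Then $\psi_0-\Phi^n=\sum_{j<n}B_j$.

The Fourier multiplier $\hat w_R(k)$ of the square average satisfies

$$|1-\hat w_R(k)|\le CR|k|,\qquad|\hat w_R(k)|\le\frac C{(2R+1)|k|}.$$

The ratios of successive side lengths $2R_j+1$ diverge as $T\to0$. So for each $k$, all but at most two of the multipliers $\hat b_j=\hat w_{R_j}-\hat w_{R_{j+1}}$ are $o(1)$. Consequently

$$\Big|\sum_j\hat b_j(k)\Big|^2\le2\sum_j|\hat b_j(k)|^2+o(1),$$

uniformly in $k$. Sum this inequality against the spatial spectrum of the field $\Pi_t\psi_x$, which is non-negative and has bounded total weight. By (S14),

$$\|\Pi_t(\psi_0-\Phi^n)\|^2\le2\varepsilon^2\sum_{j\ge0}\nu_j+o(1)\le2\varepsilon+o(1).$$

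Equation (S8) gives $\|\Phi^n-\Phi_{\ell(t)}\|^2\le\varepsilon+o(1)$. Equations (S10) and (S11) give $\|(1-\Pi_t)\Phi_{\ell(t)}\|^2\le CT$. The triangle inequality now yields

$$\|\Pi_t\psi_0-\Phi_{\ell(t)}\|\le3\sqrt\varepsilon+o(1).$$

For $\ell(t)>e^{\rho/\alpha}$, both $\Pi_t\psi_0$ and $\Phi_{\ell(t)}$ have squared norm at most $e^{-\rho}+o(1)$. This follows from the case just treated, the monotonicity of $\Pi_t$, and (S8). Letting $\varepsilon\to0$ and $\rho\to\infty$, we obtain

$$\sup_{t\ge1}\|\Pi_t\psi_0-\Phi_{\ell(t)}\|=o(1).\tag{S15}$$

Set $\ell(t)=1$ for $t<1$. Then $\|\Pi_t\psi_0\|^2=\ell(t)^{-\alpha}+o(1)$ for all $t>0$. Since $\ell(t)\le\ell(t/\alpha)\le\ell(t)/\alpha$, the spectral measure $S$ of $\psi_0$ satisfies

$$\sup_{\Omega>0}S\big(\{\Omega<|\omega|\le\Omega/\alpha\}\big)=o(1).\tag{S16}$$

The multiplier of the time average over $[0,t]$ differs from that of $\Pi_t$ by $O(\alpha)$, except on $\alpha/t<|\omega|\le1/(\alpha t)$. Equations (S15) and (S16) therefore prove (6).

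To prove (5), write

$$\langle\psi_x(s)\bar\psi_0(0)\rangle=\int e^{-i\omega s}\,S_x(d\omega).$$

Cauchy–Schwarz and translation invariance give $|S_x|\le S$. Let $s\in[t,2t]$, and split the integral at $|\omega|=\alpha/t$.

In the low-frequency part the exponential is $1+O(\alpha)$. By (S15) and (S8), this part equals

$$\langle\Phi_{\ell(t/\alpha)}(x)\bar\Phi_{\ell(t/\alpha)}(0)\rangle+o(1)=\max\{|x|,\ell(s)\}^{-\alpha}+o(1).$$

For the remaining part, bound the indicator of $[t,2t]$ by $e^{2-|s|/t}$. Its mean square over $s$ is then at most

$$C\iint_{|\omega|,|\omega'|>\alpha/t}\frac{S(d\omega)\,S(d\omega')}{1+t^2(\omega-\omega')^2}.$$

Cut the region $|\omega'|>\alpha/t$ at the integer multiples of $1/t$. Each piece lies in a shell of the form (S16), and so has weight $o(1)$ uniformly. The kernel is summable over the pieces, and $S$ has bounded total weight. The double integral is therefore $o(1)$.

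Dividing by $\langle|\psi_0|^2\rangle=1+o(1)$ gives (5) and completes the proof. ∎
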